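\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\EE}{\mathcal E}
\newcommand{\DD}{\mathcal D}
\newcommand{\bS}{\mathbb S}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bq}{\mathbf q}
\newcommand{\bn}{\mathbf n}
\newcommand{\mm}{\mathbf m}
\newcommand{\bphi}{\boldsymbol\varphi}
\newcommand{\tro}{\tilde\rho}
\newcommand{\tth}{\tilde\theta}
\newcommand{\tu}{\tilde u}
\newcommand{\tbu}{\tilde{\mathbf u}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of dimension reduction]{A short proof of the dimension reduction for the full Navier--Stokes--Fourier system}
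\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\v rezina, Kreml and M\'acha showed that weak solutions of the Navier--Stokes--Fourier system in a thin rectangular pipe approach a classical solution of the one-dimensional system. We give a short proof that starts from the weak formulation and quotes only the Sobolev--Poincar\'e inequality on one fixed box. It also yields a stability estimate that is uniform in the thickness, and it does not use the Third law of thermodynamics. Like the original proof, it needs a second order expansion of the equation of state.
\end{abstract}

\maketitle

\section{Introduction}

The density $\rho$, velocity $\bu$ and temperature $\theta$ of a viscous, compressible, heat conducting gas obey the Navier--Stokes--Fourier system
\begin{equation}\label{NSF}
\begin{aligned}
\de_t\rho+\dv(\rho\bu)&=0,\\
\de_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p&=\dv\bS,\\
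\de_t(\rho s)+\dv\Big(\rho s\bu+\frac{\bq}{\theta}\Big)&=\sigma:=\frac1\theta\Big(\bS:\nabla\bu-\frac{\bq\cdot\nabla\theta}{\theta}\Big).
\end{aligned}
\end{equation}
Here $p$ is the pressure, $s$ the specific entropy, $\bS$ the viscous stress and $\bq$ the heat flux. Let the gas fill the pipe
\[
\Omega_\ep=Q_\ep\times(0,1),\qquad Q_\ep=\ep Q,\qquad 0<\ep\le1,
\]
where $Q=(a_1,b_1)\times(a_2,b_2)$, and write its points as $x=(x_h,y)$. For small $\ep$ the flow should be close to a solution $(\tro,\tu,\tth)(t,y)$ of
\begin{equation}\label{1D}
\begin{aligned}
\de_t\tro+\de_y(\tro\tu)&=0,\\
\de_t(\tro\tu)+\de_y(\tro\tu^2+\tilde p)&=\de_y\tilde\Sigma,\\
\de_t(\tro\tilde s)+\de_y\Big(\tro\tilde s\tu+\frac{\tilde q}{\tth}\Big)&=\frac1{\tth}\Big(\tilde\Sigma\,\de_y\tu-\frac{\tilde q\,\de_y\tth}{\tth}\Big).
\end{aligned}
\end{equation}

For barotropic fluids this limit was studied by Vod\'ak \cite{V} and by Bella, Feireisl and Novotn\'y \cite{BeFN}. The passage from \eqref{NSF} to \eqref{1D} is due to B\v rezina, Kreml and M\'acha \cite{BKM}, and thin layers were treated by Ducomet et al.\ \cite{DCNP}. The last two papers adapt the weak--strong uniqueness proof of Feireisl and Novotn\'y \cite{FN12}, which rests on the relative entropy method of Dafermos \cite{D}.

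We use the same functional and the same test functions as \cite{FN12,BKM}. The proof is shorter for four reasons.
\begin{enumerate}
\item For the normalized measure on $\Omega_\ep$, the Sobolev--Poincar\'e inequality is uniform in $\ep$, because stretching the pipe only decreases gradients. This removes the cross-sectional decomposition of the velocity, the Ladyzhenskaya-type lemma and the $O(\ep)$ error terms of \cite{BKM}.
\item The remainder is regrouped before anything is estimated. One Taylor expansion and one application of H\"older's inequality then control it.
\item The viscous and the thermal dissipation each factor as a single product. There is no need to separate $\theta\le\tth$ from $\theta\ge\tth$, or to treat the powers in the heat conductivity one by one.
\item A continuity argument replaces the a priori bounds.
\end{enumerate}
Several ingredients are known. Stretching to a fixed domain is standard, see e.g.\ \cite{DCNP}. Completing squares in the dissipation follows B\v rezina, Feireisl and Novotn\'y \cite{BrFN}; see also Chaudhuri \cite[Section 3]{C}. The Korn identity on a box appears in \cite{BKM}, and we reprove it by reflection. Dispensing with the Third law in weak--strong uniqueness is discussed in \cite[Section 4]{FN21}.

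Sections 2 and 3 list the hypotheses and define solutions, and Section 4 states the theorem. Section 5 contains three elementary lemmas. The proof occupies Sections 6 and 7.

\section{Setting of the problem}

\subsection{Structural hypotheses for the 3D problem}
The stress and the heat flux are
\[
\bS=\bS^0(\nabla\bu)+\theta\,\bS^1(\nabla\bu),\qquad \bq=-\kappa(\theta)\nabla\theta,
\]
where
\[
\bS^i(A)=\mu_i\big(A+A^T-\tfrac23(\tr A)\mathbb I\big)+\eta_i(\tr A)\mathbb I,\qquad
\kappa(\theta)=\kappa_0+\kappa_2\theta^2+\kappa_3\theta^3,
\]
with $\mu_0,\mu_1,\kappa_0,\kappa_2,\kappa_3>0$ and $\eta_0,\eta_1\ge0$. Note that $\bS^i(A):A\ge0$ for every matrix $A$. On $\de\Omega_\ep$ we impose
\[
\bu\cdot\bn=0,\qquad (\bS\bn)\times\bn=0,\qquad \bq\cdot\bn=0.
\]

With $Z=\rho\theta^{-3/2}$ and $a>0$, the pressure, internal energy and entropy are given by
\begin{equation}\label{eos}
p=\theta^{5/2}P(Z)+\frac a3\theta^4,\quad
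\rho e=\frac32\theta^{5/2}P(Z)+a\theta^4,\quad
\rho s=\rho S(Z)+\frac{4a}3\theta^3 .
\end{equation}
Here $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$ on $[0,\infty)$, and
\begin{equation}\label{P}
\begin{gathered}
0<\tfrac53P(Z)-ZP'(Z)<c_0Z\quad(Z>0),\qquad
\lim_{Z\to\infty}Z^{-5/3}P(Z)=P_\infty>0,\\
S'(Z)=-\frac32\,\frac{\frac53P(Z)-ZP'(Z)}{Z^2}.
\end{gathered}
\end{equation}
We also state explicitly a condition that is used tacitly in \cite{BKM} (see Remark \ref{rem}):
\begin{equation}\label{Lip}
P'\ \text{is locally Lipschitz on }(0,\infty).
\end{equation}
The functions \eqref{eos} satisfy Gibbs' equation $\theta\,ds=de+p\,d(1/\rho)$. Setting $g=e-\theta s+p/\rho$, we have
\begin{equation}\label{gibbs}
dg=-s\,d\theta+\frac{dp}{\rho},\qquad \de_\theta p=-\rho^2\de_\rho s ,
\end{equation}
where the second identity is checked directly from \eqref{eos} and \eqref{P}. At $\rho=0$ the quantities $p$, $\rho e$ and $\rho s$ are defined by continuity.

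\subsection{Structural hypotheses for the 1D problem}
We write $\tilde p,\tilde e,\tilde s,\tilde g,\tilde\kappa$ for the values of $p,e,s,g,\kappa$ at $(\tro,\tth)$. The fluxes in \eqref{1D} are
\[
\tilde\Sigma=(\nu_0+\nu_1\tth)\de_y\tu,\qquad \nu_i=\tfrac43\mu_i+\eta_i,\qquad \tilde q=-\tilde\kappa\,\de_y\tth,
\]
and the boundary conditions are
\begin{equation}\label{bc}
\tu=0,\quad \de_y\tth=0\qquad\text{for }y=0,1.
\end{equation}

\section{Concepts of solutions}

\subsection{Weak solutions to the 3D system}
Since $|\Omega_\ep|=|Q_\ep|$, the expressions
\[
\av f=\frac1{|Q_\ep|}\int_{\Omega_\ep}f\,dx,\qquad \|f\|_r=\av{|f|^r}^{1/r}
\]
are the mean and the $L^r$ norm for a probability measure.

We call initial data $(\rho_0,\mm_0,\theta_0)$ \emph{admissible} if $\rho_0\in L^{5/3}$ is non-negative with positive mass, $\mm_0\in L^1$ vanishes where $\rho_0=0$, $\theta_0>0$, and both $\rho_0s(\rho_0,\theta_0)$ and $|\mm_0|^2/(2\rho_0)+\rho_0e(\rho_0,\theta_0)$ are integrable. Quotients by $\rho_0$ are read as zero where $\rho_0=0$.

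A \emph{weak solution} is a triple with $\rho\ge0$ and $\theta>0$ a.e., $\bu\cdot\bn=0$ on $\de\Omega_\ep$, and
\begin{gather*}
\rho\in C_{\rm weak}([0,T];L^{5/3}),\qquad \rho\bu\in C_{\rm weak}([0,T];L^{5/4}),\\
\bu\in L^2(0,T;W^{1,2}),\qquad \theta\in L^\infty(0,T;L^4)\cap L^2(0,T;W^{1,2}),
\end{gather*}
which satisfies the following relations for a.a.\ $\tau\in(0,T)$, where $L=\de_t+\bu\cdot\nabla$:
\begin{align}
\big[\av{\rho\varphi}\big]_0^\tau&=\int_0^\tau\av{\rho L\varphi}\,dt,\label{w1}\\
\big[\av{\rho\bu\cdot\bphi}\big]_0^\tau&=\int_0^\tau\av{\rho\bu\cdot L\bphi+p\dv\bphi-\bS:\nabla\bphi}\,dt,\label{w2}\\
\big[\av{\rho s\psi}\big]_0^\tau&\ge\int_0^\tau\av{\rho sL\psi+\theta^{-1}\bq\cdot\nabla\psi+\sigma\psi}\,dt,\label{w3}\\
\big[\av{\tfrac12\rho|\bu|^2+\rho e}\big]_0^\tau&=0.\label{w4}
\end{align}
The test functions belong to $C^1([0,T]\times\overline\Omega_\ep)$, with $\bphi\cdot\bn=0$ on $\de\Omega_\ep$ and $\psi\ge0$. Values at $t=0$ are computed from the data, with $\rho\bu=\mm_0$. As usual, all terms in these relations are understood to be integrable.

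This is the notion used in \cite{BKM}. For existence, which plays no role below, see \cite[Theorem 3.1]{FN09} and \cite[Section 3]{BKM}.

\subsection{Classical solutions to the 1D system}
A \emph{classical solution} is a smooth triple $(\tro,\tu,\tth)$ on $[0,T]\times[0,1]$, with $\tro,\tth>0$, that satisfies \eqref{1D} and \eqref{bc}. We put $\tbu=(0,0,\tu)$ and mark initial values by the index $0$. In terms of $D=\de_t+\tu\de_y$, the system \eqref{1D} reads
\begin{equation}\label{1DD}
D\tro=-\tro\,\de_y\tu,\qquad
\tro D\tu+\de_y\tilde p=\de_y\tilde\Sigma,\qquad
\tro\tth D\tilde s=\tilde\Sigma\,\de_y\tu+\de_y(\tilde\kappa\,\de_y\tth).
\end{equation}

\section{Main result}

The relative entropy of \cite{FN12} can be written as
\begin{equation}\label{defE}
\EE=\EE(\rho,\theta\,|\,\tro,\tth)=\rho e-\tth\rho s-\tilde g\rho+\tilde p .
\end{equation}
For a weak solution on $\Omega_\ep$ with data $(\rho_{0,\ep},\mm_{0,\ep},\theta_{0,\ep})$ we set
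\begin{align*}
E_\ep(t)&=\Big\langle\tfrac12\rho_\ep|\bu_\ep-\tbu|^2+\EE(\rho_\ep,\theta_\ep\,|\,\tro,\tth)\Big\rangle,\\
E_{0,\ep}&=\Big\langle\frac{|\mm_{0,\ep}-\rho_{0,\ep}\tbu_0|^2}{2\rho_{0,\ep}}+\EE(\rho_{0,\ep},\theta_{0,\ep}\,|\,\tro_0,\tth_0)\Big\rangle .
\end{align*}

\begin{theorem}\label{main}
Assume the hypotheses of Section 2, and let $(\tro,\tu,\tth)$ be a classical solution on $[0,T]$. For each $\ep$ let $(\rho_\ep,\bu_\ep,\theta_\ep)$ be a weak solution on $(0,T)\times\Omega_\ep$ with admissible data. Suppose that, as $\ep\to0$,
\begin{equation}\label{i1}
\frac1{|Q_\ep|}\int_{Q_\ep}\big(\rho_{0,\ep},\ \mm_{0,\ep},\ \rho_{0,\ep}s(\rho_{0,\ep},\theta_{0,\ep})\big)\,dx_h
\rightharpoonup(\tro_0,\ \tro_0\tbu_0,\ \tro_0\tilde s_0)
\end{equation}
weakly in $L^1(0,1)$, and
\begin{equation}\label{i2}
\Big\langle\frac{|\mm_{0,\ep}|^2}{2\rho_{0,\ep}}+\rho_{0,\ep}e(\rho_{0,\ep},\theta_{0,\ep})\Big\rangle
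\to\int_0^1\big(\tfrac12\tro_0\tu_0^2+\tro_0\tilde e_0\big)\,dy .
\end{equation}
Then
\begin{equation}\label{c1}
\esssup_{t\in(0,T)}\frac1{|Q_\ep|}\Big(\|\rho_\ep-\tro\|_{L^{5/3}(\Omega_\ep)}^{5/3}+\|\theta_\ep-\tth\|_{L^2(\Omega_\ep)}^2\Big)\to0,
\end{equation}
and, for every $r\in[1,2]$,
\begin{equation}\label{c2}
\frac1{|Q_\ep|}\|\bu_\ep-\tbu\|_{L^r((0,T)\times\Omega_\ep)}^r\to0 .
\end{equation}
More precisely, $E_{0,\ep}\to0$, and there are $\delta,C>0$ independent of $\ep$ such that $E_{0,\ep}\le\delta$ implies
\begin{equation}\label{stab}
\esssup_{t\in(0,T)}E_\ep(t)+\int_0^T\big(\|\bu_\ep-\tbu\|_6^2+\|\nabla(\bu_\ep-\tbu)\|_2^2\big)\,dt\le CE_{0,\ep}.
\end{equation}
\end{theorem}

\begin{remark}\label{rem}
Theorem 4.1 of \cite{BKM} consists of \eqref{c1} and of \eqref{c2} for $r<2$. Two points about its hypotheses should be noted.

(a) Only $P\in C^1[0,\infty)$ is listed there. However, Steps 4 and 7 of \cite[Section 6]{BKM} expand $s$ and $p$ by the Taylor--Lagrange formula of second order, so that proof takes $P\in C^2(0,\infty)$. This regularity is assumed explicitly in \cite{DCNP}. Condition \eqref{Lip} is slightly weaker, and we use it once, in Step 3 below. Neither proof covers a merely continuous $P'$, and we make no claim in that case.

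(b) The estimate of the residual entropy in Step 2 of \cite[Section 6]{BKM} requires $S$ to be bounded below, which is the Third law. We do not need this.
\end{remark}

\section{Preliminary calculations}

From now on we drop the index $\ep$ on the solution and on $E_\ep$, $E_{0,\ep}$. Positive constants $c,C$ may depend on $Q$, $T$, the constitutive relations and the classical solution. They never depend on $\ep$ or on the weak solution.

\subsection{Estimates on $\rho$ and $\theta$}
Define the essential set
\[
K=\big\{|\rho-\tro|\le\tro/2,\ |\theta-\tth|\le\tth/2\big\}.
\]

\begin{lemma}\label{Lcoer}
For all $\rho\ge0$ and $\theta>0$,
\begin{equation}\label{coer}
\frac{(\rho-\tro)^2}{(1+\rho)^{1/3}}+(\theta-\tth)^2(1+\theta)^2\le C\EE .
\end{equation}
Moreover,
\begin{align}
(\rho-\tro)^2+(\theta-\tth)^2&\le C\EE\quad\text{on }K,\label{ess}\\
1+\rho^{5/3}+\theta^4+p+|\rho s|&\le C\EE\quad\text{outside }K.\label{res}
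\end{align}
\end{lemma}

\begin{proof}
By \eqref{P}, $Z^{-5/3}P(Z)$ decreases to $P_\infty$, and so $P'(Z)\ge\frac53P_\infty Z^{2/3}-c_0$. Since $P'$ is continuous and positive on $[0,\infty)$, it follows that
\[
P'(Z)\ge cZ^{2/3},\qquad P(Z)\le C(Z+Z^{5/3}).
\]
By Gibbs' equation and $S'<0$, we have $\de_\theta\EE=(\theta-\tth)\rho\,\de_\theta s$ and $\rho\,\de_\theta s\ge4a\theta^2$. Hence
\[
\EE(\rho,\theta)-\EE(\rho,\tth)\ge4a\int_{\tth}^\theta(z-\tth)z^2\,dz
=\frac a3(\theta-\tth)^2(3\theta^2+2\theta\tth+\tth^2).
\]
The function $\rho\mapsto\EE(\rho,\tth)$ vanishes at $\tro$ and has derivative $g(\rho,\tth)-\tilde g$. By \eqref{gibbs}, its second derivative is $\de_\rho p(\rho,\tth)/\rho\ge c\rho^{-1/3}$. Thus $\EE(\rho,\tth)\ge c(\rho-\tro)^2\max\{\rho,\tro\}^{-1/3}$. This proves \eqref{coer}, and \eqref{ess} follows.

By \eqref{coer}, $\rho^{5/3}+\theta^4\le C(1+\EE)$ everywhere, and $\EE\ge c$ outside $K$. The upper bound on $P$ gives $p\le\frac23\rho e\le C(1+\rho^{5/3}+\theta^4)$. Finally, $\tth\rho s=\rho e-\tilde g\rho+\tilde p-\EE$ by \eqref{defE}. Together these give \eqref{res}.
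\end{proof}

\subsection{Korn and Poincar\'e inequalities}

\begin{lemma}\label{Lkorn}
If $\bv\in W^{1,2}(\Omega_\ep;\mathbb R^3)$ and $\bv\cdot\bn=0$ on $\de\Omega_\ep$, then
\[
\av{\bS^1(\nabla\bv):\nabla\bv}\ge\mu_1\|\nabla\bv\|_2^2 .
\]
\end{lemma}

\begin{proof}
Reflect $\bv$ across the faces of the box, taking the normal component odd and the tangential components even. The normal trace vanishes, so the result is a periodic $W^{1,2}$ field. Over a period cell, $\int\nabla\bv:\nabla^T\bv=\int(\dv\bv)^2$ by Parseval's identity. Both integrands are invariant under the reflections, so this equality also holds on $\Omega_\ep$. Therefore
\[
\av{\bS^1(\nabla\bv):\nabla\bv}=\mu_1\|\nabla\bv\|_2^2+\big(\tfrac13\mu_1+\eta_1\big)\|\dv\bv\|_2^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{Lsob}
If $f\in W^{1,2}(\Omega_\ep)$ and $A\subset\Omega_\ep$ satisfies $\av{1_A}\ge\frac12$, then
\[
\|f\|_6\le C\big(\|\nabla f\|_2+\|1_Af\|_2\big).
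\]
\end{lemma}

\begin{proof}
Apply the Sobolev--Poincar\'e inequality on the fixed box $\Omega_1$ to the function $f(\ep x_h,y)$. This substitution preserves means and multiplies the horizontal derivatives by $\ep\le1$. Hence $\|f-\av f\|_6\le C\|\nabla f\|_2$. It remains to observe that
\[
|\av f|\le\sqrt2\,\|1_A\av f\|_2\le\sqrt2\,\big(\|f-\av f\|_6+\|1_Af\|_2\big).\qedhere
\]
\end{proof}

\section{Relative entropy balance}

We use the notation
\[
\bv=\bu-\tbu,\qquad w=u^3-\tu,\qquad \ell=\log(\theta/\tth),\qquad
\nabla\ell:=\frac{\nabla\theta}{\theta}-\frac{\nabla\tth}{\tth}.
\]
Since $\sigma$ is integrable and $\kappa\ge\kappa_0$, the function $\DD=\|\nabla\bv\|_2^2+\|\nabla\ell\|_2^2$ belongs to $L^1(0,T)$. The starting point is the identity
\begin{equation}\label{lin}
\tfrac12\rho|\bv|^2+\EE=\big(\tfrac12\rho|\bu|^2+\rho e\big)-\rho\bu\cdot\tbu+\rho\big(\tfrac12\tu^2-\tilde g\big)-\rho s\,\tth+\tilde p .
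\end{equation}

\medskip\noindent\emph{Step 0. The initial data.}
The right-hand side of \eqref{lin} is affine in the energy, momentum, mass and entropy densities. Its coefficients are bounded and independent of $x_h$, and the coefficient of the energy is $1$. So \eqref{i1} and \eqref{i2} give
\[
E_0\to\int_0^1\big(\tro_0\tilde e_0-\tro_0\tilde g_0-\tro_0\tilde s_0\tth_0+\tilde p_0\big)\,dy=0 .
\]

\medskip\noindent\emph{Step 1. Testing.}
Use \eqref{w1}--\eqref{w4} with $\varphi=\frac12\tu^2-\tilde g$, $\bphi=\tbu$ and $\psi=\tth$. By \eqref{gibbs}, $L\tilde g=-\tilde sL\tth+L\tilde p/\tro$. By \eqref{bc}, $\av{\de_t\tilde p}=\av{D\tilde p+\tilde p\,\de_y\tu}$. Adding the contributions of the five terms in \eqref{lin}, we get
\[
E(\tau)+\int_0^\tau\av{R+N}\,dt\le E_0\qquad\text{for a.a. }\tau,
\]
where
\begin{align*}
R&=\rho wL\tu+\frac\rho{\tro}L\tilde p+\rho(s-\tilde s)L\tth-D\tilde p+(p-\tilde p)\de_y\tu,\\
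N&=\tth\sigma-\bS:\nabla\tbu+\theta^{-1}\bq\cdot\nabla\tth .
\end{align*}

\medskip\noindent\emph{Step 2. Regrouping.}
On functions of $(t,y)$ we have $L=D+w\de_y$. The second equation in \eqref{1DD} therefore gives
\[
R=\rho w^2\de_y\tu+wF+G+w\,\de_y\tilde\Sigma+(\theta-\tth)\tro D\tilde s,
\]
with
\begin{align*}
F&=\Big(\frac\rho{\tro}-1\Big)\de_y\tilde\Sigma+\rho(s-\tilde s)\de_y\tth,\\
G&=(p-\tilde p)\de_y\tu+\Big(\frac\rho{\tro}-1\Big)D\tilde p+\rho(s-\tilde s)D\tth-(\theta-\tth)\tro D\tilde s .
\end{align*}

\medskip\noindent\emph{Step 3. The bound $|G|\le C\EE$.}
Fix $(t,y)$ and regard $G$ as a function of $(\rho,\theta)$. It vanishes at $(\tro,\tth)$. Expanding $D\tilde p$ and $D\tilde s$ by the chain rule, we find at that point
\begin{align*}
\de_\rho G&=\de_\rho p\,\Big(\de_y\tu+\frac{D\tro}{\tro}\Big)+\Big(\frac{\de_\theta p}{\tro}+\tro\,\de_\rho s\Big)D\tth=0,\\
\de_\theta G&=\de_\theta p\,\de_y\tu-\tro\,\de_\rho s\,D\tro=0,
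\end{align*}
by \eqref{gibbs} and the first equation in \eqref{1DD}. By \eqref{Lip}, the gradient of $G$ is Lipschitz on the rectangle $K$, uniformly in $(t,y)$. Hence $|G|\le C\EE$ on $K$, by \eqref{ess}. Outside $K$, \eqref{res} gives
\[
|G|\le C(1+\rho+\theta+p+|\rho s|)\le C\EE .
\]

\medskip\noindent\emph{Step 4. The term $wF$.}
On $K$ we have $|F|\le C\EE^{1/2}$ by \eqref{ess}. By \eqref{P}, $|S'(Z)|\le C/Z$, and so $|S(Z)|\le C(1+|\log Z|)$. Outside $K$ this and \eqref{res} yield
\[
|F|\le C\big(1+\rho+\rho|\log\rho|+\theta^3+\rho|\ell|\big)\le C\big(\EE^{3/4}+\rho|\ell|\big).
\]
Thus H\"older's inequality gives
\begin{equation}\label{hold}
\av{|wF|}\le C\big(E^{1/2}\|w\|_2+E^{3/4}\|w\|_4+\|\sqrt\rho\,w\|_2\,\|\sqrt\rho\|_3\,\|\ell\|_6\big).
\end{equation}

By \eqref{res} there is $E_*\in(0,1]$, independent of $\ep$, such that $E(t)\le E_*$ implies $\av{1_K}\ge\frac12$. Consider such a time $t$. On $K$ we have $|\bv|^2+\ell^2\le C(\rho|\bv|^2+\EE)$, so Lemma \ref{Lsob} with $A=K$ gives
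\begin{equation}\label{sob}
\|\bv\|_6+\|\ell\|_6\le C\big(\DD^{1/2}+E^{1/2}\big)\qquad\text{if }E\le E_* .
\end{equation}
(For $\ell$, apply the lemma to $\max\{\ell,-k\}\in W^{1,2}(\Omega_\ep)$ and let $k\to\infty$.) Furthermore, $\|\sqrt\rho\,w\|_2^2\le2E$ and $\av{\rho^{3/2}}\le C(1+E)\le C$. Hence \eqref{hold} becomes
\begin{equation}\label{wF}
\av{|wF|}\le CE^{1/2}\big(\DD^{1/2}+E^{1/2}\big)\qquad\text{if }E\le E_* .
\end{equation}

\section{Dissipative terms}

The terms of $R+N$ that are not yet estimated are $\rho w^2\de_y\tu$, whose mean is at most $CE$ in absolute value, and
\[
N+w\,\de_y\tilde\Sigma+(\theta-\tth)\tro D\tilde s=V+W .
\]
Here, by the definition of $\sigma$ and the third equation in \eqref{1DD},
\begin{align*}
V&=\frac{\tth}\theta\,\bS:\nabla\bu-\bS:\nabla\tbu+w\,\de_y\tilde\Sigma+\Big(\frac\theta{\tth}-1\Big)\tilde\Sigma\,\de_y\tu,\\
W&=\tth\kappa\,\frac{\nabla\theta}\theta\cdot\nabla\ell+\Big(\frac\theta{\tth}-1\Big)\de_y(\tilde\kappa\,\de_y\tth),
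\end{align*}
with $\kappa=\kappa(\theta)$.

\subsection{Viscosity}
The matrix $\tilde\bS=\bS^0(\nabla\tbu)+\tth\,\bS^1(\nabla\tbu)$ is diagonal, depends only on $(t,y)$, and has $\tilde\bS_{33}=\tilde\Sigma$. Hence $\tilde\Sigma\,\de_y\tu=\tilde\bS:\nabla\tbu$ and $\dv\tilde\bS=(0,0,\de_y\tilde\Sigma)$. On each face of the box $\tilde\bS\bn$ is parallel to $\bn$, while $\bv\cdot\bn=0$. So $\av{w\,\de_y\tilde\Sigma}=-\av{\tilde\bS:\nabla\bv}$, and the mean of $V$ factors:
\[
\av V=\Big\langle\Big(\frac{\tth}\theta\bS-\tilde\bS\Big):X\Big\rangle,\qquad
X=\nabla\bu-\frac\theta{\tth}\nabla\tbu=\nabla\bv-\frac{\theta-\tth}{\tth}\nabla\tbu .
\]
The first factor equals $\frac{\tth}\theta\bS^0(X)+\tth\,\bS^1(\nabla\bv)$, and $\bS^0(X):X\ge0$. Therefore
\begin{equation}\label{visc}
\av V\ge(\min\tth)\av{\bS^1(\nabla\bv):\nabla\bv}-C\|\theta-\tth\|_2\|\nabla\bv\|_2\ge c\|\nabla\bv\|_2^2-CE,
\end{equation}
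by Lemma \ref{Lkorn}, Young's inequality and \eqref{coer}.

\subsection{Heat conductivity}
Integrate the last term of $W$ by parts, using \eqref{bc} and $\nabla(\theta/\tth)=(\theta/\tth)\nabla\ell$. This gives
\[
\av W=\Big\langle\Big(\frac{\tth}\theta\kappa\nabla\theta-\frac\theta{\tth}\tilde\kappa\nabla\tth\Big)\cdot\nabla\ell\Big\rangle
=\Big\langle\tth\kappa|\nabla\ell|^2+\Big(\kappa-\frac\theta{\tth}\tilde\kappa\Big)\nabla\tth\cdot\nabla\ell\Big\rangle .
\]
Since $\kappa$ is a cubic polynomial with $\kappa\ge c(1+\theta)^2$, \eqref{coer} shows that
\[
\Big|\kappa-\frac\theta{\tth}\tilde\kappa\Big|\le C|\theta-\tth|(1+\theta)^2\le C\sqrt{\kappa\,\EE}.
\]
Young's inequality now yields
\begin{equation}\label{heat}
\av W\ge c\|\nabla\ell\|_2^2-CE .
\end{equation}

\subsection{Proof of Theorem \ref{main}}
Steps 1--3, \eqref{visc} and \eqref{heat} provide constants $c_1,C_1>0$ such that, for a.a.\ $\tau$,
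\[
E(\tau)+2c_1\int_0^\tau\DD\,dt\le E_0+\int_0^\tau\big(C_1E+\av{|wF|}\big)\,dt .
\]
Consequently,
\[
E(\tau)+c_1\int_0^\tau\DD\,dt\le\Phi(\tau):=E_0+\int_0^\tau\Big(C_1E+\big(\av{|wF|}-c_1\DD\big)^+\Big)\,dt .
\]
The function $\Phi$ is absolutely continuous, because $E$, $\DD$ and $\av{|wF|}$ are integrable by the definition of a weak solution. At a.a.\ times with $\Phi\le E_*$ we have $E\le\Phi\le E_*$. At those times \eqref{wF} and Young's inequality give $\Phi'\le C_2E\le C_2\Phi$.

Suppose that $E_0\le\delta:=\frac12E_*\exp(-C_2T)$. As long as $\Phi\le E_*$, Gronwall's lemma gives $\Phi\le E_0\exp(C_2T)\le\frac12E_*$. By continuity, $\Phi$ never reaches $E_*$, and this bound holds on all of $[0,T]$. Together with \eqref{sob}, it proves \eqref{stab}.

By Step 0, $E_0\to0$, so \eqref{stab} applies for all small $\ep$. Lemma \ref{Lcoer} gives
\[
|\theta-\tth|^2\le C\EE,\qquad |\rho-\tro|^{5/3}\le C\big(\EE^{5/6}+\EE\big).
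\]
Taking means and using Jensen's inequality, we obtain \eqref{c1}. Finally, \eqref{c2} follows from \eqref{stab} by H\"older's inequality. \qed

\end{document}
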